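\documentclass[a4paper,11pt,reqno]{article}
\usepackage[body=16cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Support theorem for gPAM: a proof by rescaling}
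\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chouk and Friz which describes the support of the generalized parabolic Anderson model (gPAM) on the two-dimensional torus. Multiplying the low Fourier modes of the noise by a factor close to one hardly moves the noise. Since the renormalization constant diverges, it can nevertheless shift the enhanced noise by any prescribed constant. Hence the support is invariant under the renormalization group, and its description follows. No stochastic estimate is needed beyond the convergence that defines the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

Regularity structures \cite{Hairer} and paracontrolled distributions \cite{GIP} solve a singular stochastic PDE by writing its solution as a continuous function of an enhanced noise. One of the first equations treated in this way was the generalized parabolic Anderson model
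\begin{equation}\label{eq:gpam}
\sL u=f(u)\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\RR^+\times\TT^2$. Here $\sL=\partial_t-\Delta$, $f\in C^3(\RR)$, and $\xi$ is spatial white noise with its mean removed. Our subject is the topological support of the law of $u$. It was determined by Chouk and Friz \cite{CF}, and the purpose of this note is to give a simpler proof of their result.

\medskip

Support theorems go back to the work of Stroock and Varadhan \cite{SV} on diffusions. Millet and Sanz-Sol\'e \cite{MS} gave a short proof based on absolutely continuous transformations of the noise. Ledoux, Qian and Zhang \cite{LQZ} used rough paths to reduce the question to the support of the enhanced noise, and this is the route taken for singular SPDEs.

The new difficulty for such equations is to compensate a divergent renormalization constant, and two ways of doing so are known. Chouk and Friz translate the enhanced noise so as to remove its low frequencies, and add a deterministic oscillation whose square cancels the constant. Tsatsoulis and Weber \cite{TW} and Matsuda \cite{Matsuda} carried this method over to Wick powers. Hairer and Sch\"onbauer \cite{HS} proved a support theorem for a large class of subcritical equations by means of random shifts built from the noise itself; see \cite[Section 4.4]{HL} for a comparison of the two methods. In both cases one constructs a shift and then has to estimate its interaction with the noise.

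\medskip

Let us recall the meaning of \eqref{eq:gpam}. The noise is too irregular for the product $f(u)\xi$ to be defined. One therefore replaces $\xi$ by a mollification $\xi^\eps$ and solves
\begin{equation}\label{eq:ren}
\sL u^\eps=f(u^\eps)\xi^\eps-(c^\eps+a)f'(u^\eps)f(u^\eps),\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
where $c^\eps\to\infty$ is given in Theorem~\ref{th:noise} and $a\in\RR$ is a free parameter. Up to a possible explosion time, $u^\eps$ converges to a limit $u[a]$. Changing $a$ is the action of the renormalization group $(\RR,+)$, and we write $u=u[0]$. Explosion does not occur if $f$ is linear, nor if $f$ and its derivatives are bounded \cite{CFW,SZZ}.

Let $\cH$ be the space of real functions in $L^2(\TT^2)$ with mean zero, and let $\cC^{0,\alpha}$ be the closure of the smooth functions in the H\"older--Besov space $\cC^\alpha(\TT^2)$. For $h\in\cH$ and $c\in\RR$, denote by $\sS(u_0,h,c)$ the classical solution (see the Appendix) of
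\begin{equation}\label{eq:skeleton}
\sL v=f(v)h-cf'(v)f(v),\qquad v(0,\cdot)=u_0 .
\end{equation}

\begin{theorem}[Chouk--Friz]\label{th:main}
Let $T>0$, $\alpha\in(2/3,1)$, $u_0\in\cC^{0,\alpha}$ and $f\in C^3(\RR)$, and assume non-explosion. Then the law $u_\star\PP$ of $u$ on $C([0,T],\cC^{0,\alpha})$ satisfies
\begin{equation}\label{eq:support}
\supp(u_\star\PP)=\overline{\{\sS(u_0,h,c):\ h\in\cH,\ c>0\}},
\end{equation}
the closure being taken in that space. Moreover,
\begin{equation}\label{eq:invariance}
\supp(u[a]_\star\PP)=\supp(u_\star\PP)\qquad\text{for every }a\in\RR .
\end{equation}
\end{theorem}

The proof also covers the case where explosion is possible. One then restricts each law to the event that the solution exists on $[0,T]$, and takes in \eqref{eq:support} only those pairs $(h,c)$ for which $\sS(u_0,h,c)$ exists on $[0,T]$.

In \cite{CF} the invariance \eqref{eq:invariance} is a consequence of the description of the support. We prove invariance first, by rescaling finitely many Fourier coefficients of $\xi$. Once it is known, the divergent constant can be discarded and there is nothing left to compensate. This removes from the proof the oscillating functions, the moment bounds for mixed products, the translation operator on enhanced noises, and the lift of general elements of $\cH$. From the theory of singular SPDEs we use only the two results of \cite{GIP} by which $u$ is defined, Theorems~\ref{th:map} and~\ref{th:noise} below.

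Several ingredients are borrowed. The reduction to the enhanced noise is that of \cite{LQZ,CF}. Replacing the low modes by a given function, and using that distant frequencies do not resonate, are steps of \cite{CF}. The martingale argument of Lemma~\ref{lem:sharp} and the vanishing of the lifted high modes are familiar from Gaussian rough paths; see \cite{FV} and the references there. Invariance of the support under renormalization, and shifts correlated with the noise, are central to \cite{HS}. What we add is the rescaling in Proposition~\ref{prop:inv}, together with the remark that a change of sign controls all of its error terms. This uses the fact that the enhancement is quadratic, so it is not a substitute for the general theorem of \cite{HS}.

\section{Well-posedness of the parabolic Anderson equation}

\subsection{Besov spaces and the resonant product}

We take $\TT^2=(\RR/2\pi\ZZ)^2$, with Lebesgue measure normalized to total mass one, and put $e_k(y)=e^{i\langle k,y\rangle}$ for $k\in\ZZ^2$. For an integer $n\ge1$, let $V_n$ be the finite-dimensional space of real trigonometric polynomials with frequencies $0<|k|\le n$, and let $\Pi_n$ be the Fourier projection onto $V_n$. On distributions of mean zero we define $K=(-\Delta)^{-1}$, so that $Ke_k=|k|^{-2}e_k$.

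Fix a dyadic partition of unity $(\rho_j)_{j\ge-1}$ as in \cite[Proposition 2.10]{BCD}. The $\rho_j$ are smooth, radial and nonnegative, and their sum is one. The function $\rho_{-1}$ is supported in a ball, $\rho_j=\rho_0(2^{-j}\cdot)$ for $j\geq 0$ with $\rho_0$ supported in an annulus, and $\rho_i\rho_j=0$ if $|i-j|>1$. With $\Delta_j=\rho_j(D)$, the norm of $\cC^\beta$ and the resonant product are
\[
\|g\|_\beta=\sup_{j\ge-1}2^{j\beta}\|\Delta_jg\|_{L^\infty},\qquad
g\circ g'=\sum_{|i-j|\le1}\Delta_ig\,\Delta_jg' .
\]
In Fourier variables,
\[
e_k\circ e_l=w(k,l)\,e_{k+l},\qquad w(k,l)=\sum_{|i-j|\le1}\rho_i(k)\rho_j(l)\in[0,1].
\]
The symmetric function $w$ satisfies $w(k,-k)=(\sum_i\rho_i(k))^2=1$. There is also an integer $R\ge1$ such that
\begin{equation}\label{eq:local}
w(k,l)=0\qquad\text{if }k\neq0\text{ and }|l|>R|k| .
\end{equation}
Indeed, if $k\neq0$, $|i-j|\leq1$ and $\rho_i(k)\rho_j(l)\ne0$, then $|l|\lesssim2^j\le 2^{i+1}\lesssim|k|$. In particular, the resonant product of an element of $V_n$ with any distribution is a finite sum, in which only frequencies $|l|\le Rn$ of the distribution occur.

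\subsection{Convergence of the renormalized equation}

From now on $T$, $\alpha$, $u_0$ and $f$ are as in Theorem~\ref{th:main}.

\begin{definition}
Let $\sH^\alpha=\cC^{0,\alpha-2}\times\cC^{0,2\alpha-2}$, a separable Banach space. For a smooth $\theta\in\cH$ and $c\in\RR$, put
\[
\sM(\theta,c)=(\theta,\ \theta\circ K\theta-c).
\]
The space of enhanced noises $\sX^\alpha$ is the closure in $\sH^\alpha$ of the set of all these pairs.
\end{definition}

The space $\sX^\alpha$ is invariant under addition of $(0,a)$, $a\in\RR$. For smooth $\theta$, the Fourier series of $\theta$ and the double series defining $\theta\circ K\theta$ converge absolutely. Thus $\sM(\Pi_n\theta,c)\to\sM(\theta,c)$ uniformly, hence in $\sH^\alpha$, and
\begin{equation}\label{eq:dense}
\{\sM(h,c):\ h\in\textstyle\bigcup_mV_m,\ c\in\RR\}\quad\text{is dense in }\sX^\alpha .
\end{equation}

The solution theory has an analytic part and a stochastic part.

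\begin{theorem}[{\cite[Theorem 5.4]{GIP}}]\label{th:map}
There are an open set $\sO\subseteq\sX^\alpha$ and a continuous map $\sS_r:\sO\to C([0,T],\cC^{0,\alpha})$ with the following property. For smooth $\theta\in\cH$ and $c\in\RR$, one has $\sM(\theta,c)\in\sO$ if and only if $\sS(u_0,\theta,c)$ exists on $[0,T]$, and in that case
\[
\sS_r(\sM(\theta,c))=\sS(u_0,\theta,c).
\]
\end{theorem}

Here $\sO$ is the set of enhanced noises for which the solution lives beyond time $T$. We have stated the local theorem in its usual maximal form: the solution is restarted as long as its $\cC^\alpha$ norm stays bounded, and $f$ is cut off outside the range of the solution. Under the non-explosion assumption, the theorem is quoted in \cite{CF} with $\sO=\sX^\alpha$. We shall not need to know anything about $\sO$ except that it is open.

The noise is $\xi=\sum_{k\neq0}\hat\xi(k)e_k$, where the $\hat\xi(k)$ are centred and jointly Gaussian, $\hat\xi(-k)=\overline{\hat\xi(k)}$, and $\EE[\hat\xi(k)\hat\xi(l)]=1_{\{k+l=0\}}$.

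\begin{theorem}[{\cite[Section 5]{GIP}}]\label{th:noise}
Let $\psi$ be a real radial Schwartz function with $\psi(0)=1$, and set
\[
\xi^\eps=\sum_{k\ne0}\psi(\eps k)\hat\xi(k)e_k,\qquad c^\eps=\sum_{k\ne0}\frac{\psi(\eps k)^2}{|k|^2}.
\]
As $\eps\to0$, $\sM(\xi^\eps,c^\eps)$ converges in $L^1(\Omega,\sH^\alpha)$ to a limit $\Xi=(\Xi^1,\Xi^2)$ which does not depend on $\psi$.
\end{theorem}

Since $\sM(\xi^\eps,c^\eps+a)=\sM(\xi^\eps,c^\eps)-(0,a)$, the limit of \eqref{eq:ren} is
\begin{equation}\label{eq:defu}
u[a]=\sS_r\big(\Xi-(0,a)\big),
\end{equation}
on the event that $\Xi-(0,a)\in\sO$. We shall work with the sharp cutoffs
\[
\xi_n=\Pi_n\xi,\qquad c_n=\sum_{0<|k|\le n}\frac1{|k|^2},\qquad \Xi_n=\sM(\xi_n,c_n).
\]
Note that $c_n>0$ and $c_n\to\infty$. The vector $\xi_n$ is standard Gaussian in $V_n$, and it is independent of $\zeta_n:=\xi-\xi_n$. Sharp cutoffs lead to the same limit as smooth ones, for a standard reason.

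\begin{lemma}\label{lem:sharp}
Almost surely, $\Xi_n\to\Xi$ in $\sH^\alpha$.
\end{lemma}

\begin{proof}
The field $\eta=\xi^\eps-\Pi_n\xi^\eps$ is centred and independent of $\xi_n$. Since $w(k,-k)=1$, it satisfies $\EE[\eta\circ K\eta]=\sum_{|k|>n}\psi(\eps k)^2|k|^{-2}$. Therefore
\[
\EE\big[\sM(\xi^\eps,c^\eps)\,\big|\,\xi_n\big]=\sM\Big(\Pi_n\xi^\eps,\sum_{0<|k|\le n}\psi(\eps k)^2|k|^{-2}\Big).
\]
Letting $\eps\to0$ gives $\EE[\Xi\,|\,\xi_n]=\Xi_n$. As $\Xi$ is a Bochner integrable function of $\xi$, these conditional expectations converge to it almost surely, by the martingale convergence theorem in Banach spaces \cite[Section 3.3]{HNVW}.
\end{proof}

\section{Support theorem}

\subsection{Description of the strategy}

Let $\Sigma$ be the support of the law of $\Xi$, that is, the smallest closed subset of $\sH^\alpha$ which contains $\Xi$ almost surely. We want to show that $\sM(h,c)\in\Sigma$ for every trigonometric polynomial $h\in\cH$ and every $c\in\RR$.

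The low modes $\xi_n$ can be given any value in $V_n$ without leaving $\Sigma$, and we use this freedom twice. The obvious choice is $h$. It produces a point close to $\sM(h,c_n)$, which has the wrong constant. The other choice is $\lambda\xi_n$, for which
\begin{equation}\label{eq:scale}
\sM(\lambda\xi_n,c_n)=\big(\lambda\,\Xi_n^1,\ \lambda^2\,\Xi_n^2+(\lambda^2-1)c_n\big).
\end{equation}
Since $c_n\to\infty$, we can keep $(\lambda^2-1)c_n$ equal to any given real number while $\lambda\to1$. This will show that $\Sigma$ is invariant under all changes of the constant, so that a wrong constant does no harm.

\subsection{Support of the enhanced white noise}

\begin{theorem}\label{th:enhanced}
We have $\Sigma=\sX^\alpha$.
\end{theorem}

The inclusion $\Sigma\subseteq\sX^\alpha$ is immediate from Lemma~\ref{lem:sharp}. For the converse, we write down how $\Xi$ depends on the low modes. For $x\in V_n$ put
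\[
Y_n(x)=(0,\ x\circ K\zeta_n+\zeta_n\circ Kx).
\]
By \eqref{eq:local} this is a finite sum, linear in $x$, and for $p\ge Rn$ bilinearity gives
\[
\Xi_p=\Xi_n+Y_n(\xi_n)+\sM(\xi_p-\xi_n,\,c_p-c_n).
\]
By Lemma~\ref{lem:sharp}, the last term converges almost surely as $p\to\infty$. Its limit $Z_n$ is a measurable function of $\zeta_n$ alone. Thus, almost surely,
\begin{equation}\label{eq:split}
\Xi=\Phi_n(\xi_n),\qquad\text{where}\quad \Phi_n(x):=\sM(x,c_n)+Y_n(x)+Z_n,\quad x\in V_n .
\end{equation}
The random map $\Phi_n:V_n\to\sH^\alpha$ is continuous and depends only on $\zeta_n$.

\begin{lemma}\label{lem:free}
Almost surely, $\Phi_n(x)\in\Sigma$ for all $x\in V_n$.
\end{lemma}

\begin{proof}
We know that $\Phi_n(\xi_n)\in\Sigma$ almost surely, and that $\xi_n$ is independent of $\zeta_n$ and has a positive density on $V_n$. By Fubini's theorem, for almost every value of $\zeta_n$ the closed set $\Phi_n^{-1}(\Sigma)$ has a Lebesgue null complement in $V_n$. It is therefore all of $V_n$.
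\end{proof}

\begin{lemma}\label{lem:small}
As $n\to\infty$, both $Y_n(\xi_n)$ and $Z_n$ tend to zero in probability in $\sH^\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $Z_n+Y_n(\xi_n)=\Xi-\Xi_n\to0$. The pairs $(\xi_n,\zeta_n)$ and $(-\xi_n,\zeta_n)$ have the same law. Hence $Z_n-Y_n(\xi_n)$ has the same law as $Z_n+Y_n(\xi_n)$, and it too tends to zero in probability. Now take the sum and the difference.
\end{proof}

\begin{proposition}\label{prop:inv}
For every $a\in\RR$ we have $\Sigma+(0,a)\subseteq\Sigma$.
\end{proposition}

\begin{proof}
For $n$ so large that $c_n>|a|$, set $\lambda_n=\sqrt{1+a/c_n}$. Then $\lambda_n\to1$, and by \eqref{eq:scale} and Lemmas~\ref{lem:sharp} and~\ref{lem:small},
\[
\Phi_n(\lambda_n\xi_n)=\big(\lambda_n\Xi_n^1,\ \lambda_n^2\,\Xi_n^2+a\big)+\lambda_nY_n(\xi_n)+Z_n\ \longrightarrow\ \Xi+(0,a)
\]
in probability. Lemma~\ref{lem:free} holds for all $x$ at once, so the left side belongs to $\Sigma$ almost surely. As $\Sigma$ is closed, so does the limit. Thus the closed set $\Sigma-(0,a)$ contains $\Xi$ almost surely, and hence it contains $\Sigma$.
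\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:enhanced}]
Let $h\in V_m$ and $c\in\RR$. For $n\ge Rm$ we have $Y_n(h)=0$ by \eqref{eq:local}, since $\zeta_n$ contains only frequencies $|l|>n$. By Lemma~\ref{lem:free} and Proposition~\ref{prop:inv}, almost surely,
\[
\sM(h,c)+Z_n=\Phi_n(h)+(0,c_n-c)\in\Sigma .
\]
Since $Z_n\to0$ in probability, $\sM(h,c)\in\Sigma$. By \eqref{eq:dense}, it follows that $\sX^\alpha\subseteq\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $\mu_a$ be the law of $u[a]$ restricted to the event $\{\Xi-(0,a)\in\sO\}$. Under non-explosion it is simply $u[a]_\star\PP$. Let $\Gamma$ denote the right side of \eqref{eq:support}.

By Theorem~\ref{th:enhanced}, the law of $\Xi-(0,a)$ charges every nonempty open subset of $\sX^\alpha$. If $U\subseteq C([0,T],\cC^{0,\alpha})$ is open, then $\sS_r^{-1}(U)$ is open in $\sX^\alpha$. So by \eqref{eq:defu}, $\mu_a(U)>0$ exactly when $U$ meets $\sS_r(\sO)$. In other words,
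\[
\supp\mu_a=\overline{\sS_r(\sO)}\qquad\text{for every }a\in\RR,
\]
which proves \eqref{eq:invariance}.

Almost surely on $\{\Xi\in\sO\}$, Lemma~\ref{lem:sharp} and Theorem~\ref{th:map} give $\Xi_n\in\sO$ for large $n$ and
\[
u=\lim_n\sS_r(\Xi_n)=\lim_n\sS(u_0,\xi_n,c_n).
\]
Since $\xi_n\in\cH$ and $c_n>0$, this shows that $\supp\mu_0\subseteq\Gamma$.

Conversely, let $h\in\cH$ and $c\in\RR$ be such that $\sS(u_0,h,c)$ exists on $[0,T]$. By Proposition~\ref{prop:classical} below, $\sS(u_0,\Pi_nh,c)$ exists for large $n$ and converges to $\sS(u_0,h,c)$. By Theorem~\ref{th:map} these approximations lie in $\sS_r(\sO)$. Hence $\Gamma\subseteq\overline{\sS_r(\sO)}=\supp\mu_0$, and \eqref{eq:support} follows. \qed

\begin{remark}
As noted in \cite{CF}, the range $c>0$ in \eqref{eq:support} can be replaced by any set $I\subseteq\RR$ which is unbounded above. Rescaling gives this as well. The last paragraph of the proof applies to every real $c$, so only the inclusion $\supp\mu_0\subseteq\Gamma$ needs a change. Take positive $\gamma_j\in I$ with $\gamma_j\to\infty$. The increments $c_{n+1}-c_n$ are bounded, so there are $n_j\to\infty$ with $\lambda_j:=(\gamma_j/c_{n_j})^{1/2}\to1$. Then
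\[
\sM(\lambda_j\xi_{n_j},\gamma_j)=(\lambda_j\Xi^1_{n_j},\lambda_j^2\,\Xi^2_{n_j})\to\Xi\qquad\text{almost surely},
\]
and this sequence can be used in place of $\Xi_n$.
\end{remark}

\section{Appendix}

Let $P_t=e^{t\Delta}$ and $E=C([0,T],\cC^{0,\alpha})$. By a classical solution of \eqref{eq:skeleton} on $[0,T]$ we mean a fixed point in $E$ of the map
\[
(G_hv)_t=P_tu_0+\int_0^tP_{s}\,N(v_{t-s},h)\,\dd s,\qquad N(g,h)=f(g)h-cf'(g)f(g).
\]

\begin{proposition}\label{prop:classical}
Fix $c\in\RR$. For each $h\in\cH$ there is at most one classical solution $\sS(u_0,h,c)$ on $[0,T]$. The set of those $h$ for which it exists is open in $\cH$, and on this set the map $h\mapsto\sS(u_0,h,c)\in E$ is continuous.
\end{proposition}

\begin{proof}
Bernstein's inequality gives $\|g\|_{-1}\lesssim\|g\|_{L^2}$ in dimension two. Combined with the smoothing of the heat flow (see \cite[Chapter 2]{BCD} for both), it yields
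\[
\|P_sg\|_\alpha\lesssim s^{-\gamma}\|g\|_{L^2},\qquad 0<s\le T,\qquad \gamma=\frac{1+\alpha}2<1 .
\]
Suppose first that $f$ has compact support. Then $f$ and $f'f$ are bounded and Lipschitz, so
\[
\|N(g,h)-N(\tilde g,\tilde h)\|_{L^2}\lesssim(1+\|h\|_{L^2})\|g-\tilde g\|_{L^\infty}+\|h-\tilde h\|_{L^2}.
\]
The path $t\mapsto P_tu_0$ is in $E$ because $u_0\in\cC^{0,\alpha}$, and so $G_h$ maps $E$ to itself by dominated convergence. For $\kappa>0$, give $E$ the equivalent norm $\|v\|_{E,\kappa}=\sup_{t\le T}e^{-\kappa t}\|v_t\|_\alpha$. Since $\int_0^\infty s^{-\gamma}e^{-\kappa s}\,\dd s$ is a constant multiple of $\kappa^{\gamma-1}$,
\[
\|G_hv-G_{\tilde h}\tilde v\|_{E,\kappa}\lesssim\kappa^{\gamma-1}\Big((1+\|h\|_{L^2})\|v-\tilde v\|_{E,\kappa}+\|h-\tilde h\|_{L^2}\Big),
\]
with a constant independent of $\kappa$. For large $\kappa$, the maps $G_h$ are therefore contractions, uniformly for $h$ in a given ball of $\cH$. Each has a unique fixed point, which is locally Lipschitz in $h$.

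For general $f$, let $v$ be a solution for $h$. Replace $f$ by a compactly supported $C^3$ function which agrees with it on a neighbourhood of the range of $v$. By the first part, for $\tilde h$ close to $h$ the solution of the modified equation is close to $v$ in $E$, hence uniformly, and so it solves the original equation. This proves openness and continuity. Any two solutions for the same $h$ solve a common modified equation, and thus coincide.
\end{proof}

\end{document}
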